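\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{conjecture}{Complete $\boldsymbol{k}$-harmonic conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hm}{\mathbf H}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}

\title{Completeness in the $k$-harmonic conjecture:\\
a sharp volume criterion and closed counterexamples}
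\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete $k$-harmonic submanifold of Euclidean space, of any
order, dimension and codimension, is minimal whenever its geodesic balls
satisfy $\int^\infty r\dd r/\log\vol B_r=\infty$. The theorem also holds in
Hilbert space, and there the criterion is exact: every growth bound that fails
it is satisfied by a complete nonminimal biharmonic example. In negative
curvature, even compactness does not force minimality once $k\geq3$. Every
closed Riemannian manifold, after scaling, is a nonminimal $k$-harmonic
submanifold of a Cartan--Hadamard manifold and of a closed negatively curved
manifold.
\end{abstract}

\section{Introduction}

Let $\psi:(M^n,g)\to\R^N$ be an isometric immersion of a connected manifold,
with second fundamental form $\II$ and mean curvature vector $\Hm$. Our sign
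convention is $\Delta=-\diver\nabla$, so that $\Delta\psi=-n\Hm$. Given
$k\geq2$, one says that $\psi$ is $k$-harmonic when
\begin{equation}\label{eq:poly}
\Delta^k\psi=0.
\end{equation}
The same definition applies when $\R^N$ is replaced by a real Hilbert space.

For $k=2$, Chen \cite{Chen1991} conjectured that all solutions are minimal.
This is now known for hypersurfaces; see \cite{FHY2026} and the references
there. Maeta \cite{Maeta2012} made the same conjecture for every $k$. Fu, Luo
and Yang \cite{FLY2026} have recently disproved it for all $k\geq3$ and
$n\geq3$. Their examples are cones and products of cones, and none is complete.
They end by asking whether completeness restores the conclusion.

\begin{conjecture}
Let $k\geq2$. A $k$-harmonic submanifold of Euclidean space whose induced
metric is complete is minimal.
\end{conjecture}

In the biharmonic case the function $|\Hm|^2$ satisfies
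\begin{equation}\label{eq:biharmonic-KO}
-\Delta|\Hm|^2\geq2n|\Hm|^4,
\end{equation}
an inequality of Keller--Osserman type. Minimality of complete biharmonic
submanifolds was proved by Akutagawa and Maeta \cite{AM2013} for proper
immersions, by Maeta \cite{Maeta2014} when the Ricci curvature is bounded
below, and by Luo \cite{Luo2015} under polynomial volume growth. For $k\geq3$
the proof of \eqref{eq:biharmonic-KO} breaks down. The results of Maeta,
Nakauchi and Urakawa \cite{MNU2015} and of Nakauchi and Urakawa \cite{NU2018}
assume instead that suitable derivatives of $\psi$ are globally integrable.

There is a parallel problem for ambient spaces of nonpositive curvature, posed
for $k=2$ by Caddeo, Montaldo and Oniciuc \cite{CMO2001}. Ou and Tang
\cite{OuTang2012} found noncompact biharmonic counterexamples in variable
negative curvature. Closed ones cannot exist, because Jiang \cite{Jiang1986}
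proved that a biharmonic map from a closed manifold to a nonpositively curved
manifold is harmonic. Maeta \cite[Section~4]{Maeta2012} took up the question
whether this theorem extends to $k=3$, and proved that it does for isometric
immersions into spaces of constant nonpositive curvature.

Our first result proves the complete conjecture under a condition on volume
alone. Here $B_r$ is the intrinsic ball of radius $r$ about a fixed point.

\begin{theorem}\label{thm:main}
Let $k\geq2$, and let $\psi$ be a $k$-harmonic isometric immersion of a complete
manifold $M^n$ into $\R^N$ or into a real Hilbert space. If
\begin{equation}\label{eq:test}
\int_1^\infty\frac{r\dd r}{\log(2+\vol B_r)}=\infty,
\end{equation}
then $\psi$ is minimal.
\end{theorem}

Condition \eqref{eq:test} is Grigor'yan's test for stochastic completeness
\cite{Grigoryan1999}. It allows $\vol B_r$ to grow like $\exp(Cr^2\log r)$. By
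volume comparison it holds whenever $\Ric\geq-C(1+r^2)$. Nothing is assumed
about $\Hm$, its derivatives, or the position of the image.

Our second result shows that no weaker volume condition suffices in Hilbert
space, whatever the value of $k$.

\begin{theorem}\label{thm:hilbert}
Let $n\geq2$, and let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing with
\[
\int_1^\infty\frac{r\dd r}{\varphi(r)}<\infty.
\]
There are a complete manifold $M^n$ and a real analytic isometric embedding
$\psi:M\to\ell^2$ such that $\Delta^2\psi=0$, $\Hm$ is nowhere zero, and
$\log\vol B_r\leq\varphi(r)$ for all large $r$. In particular, $\psi$ is
$k$-harmonic for every $k\geq2$. For $n=2$ its image is bounded.
\end{theorem}

Thus, in Hilbert space, a bound on volume growth forces minimality if and only
if it passes the integral test. Completeness alone does not.

Our third result concerns curved ambient spaces, where $k$-harmonicity is
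defined by the usual $k$-energy, recalled in Section~\ref{sec:closed}. It shows
that Jiang's theorem fails for every $k\geq3$, with no restriction on the
topology or the homothety class of the submanifold.

\begin{theorem}\label{thm:closed}
Let $k\geq3$, let $(M^n,g)$ be any closed Riemannian manifold, and let
$N\geq3n+1$ and $0<\varepsilon<1$. For every sufficiently large $L$ there is a
smooth complete metric $G$ on $\R^N$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The sectional curvature of $G$ is less than
$-1+\varepsilon$, and $G$ agrees with the metric of hyperbolic space outside a
compact set.
\item[\textup{(ii)}] There is a $k$-harmonic isometric embedding
$(M,L^2g)\to(\R^N,G)$ with $|\Hm|=1$.
\end{enumerate}
Such an embedding also exists into a closed $N$-manifold of sectional curvature
less than $-1+\varepsilon$.
\end{theorem}

By contrast, a Cartan--Hadamard manifold contains no closed minimal or
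biharmonic submanifold of positive dimension.

The method of Theorem~\ref{thm:main} also applies under a hypothesis that
gives no a priori control of volume.

\begin{corollary}\label{cor:scalar}
Let $k\geq2$. A complete $k$-harmonic submanifold of Euclidean space is minimal
if $\Scal\geq-C(1+|\Hm|^2)$ for some constant $C$. This includes all those with
scalar curvature bounded below.
\end{corollary}

The key to Theorem~\ref{thm:main} is a replacement for
\eqref{eq:biharmonic-KO} that is valid for every $k$. Equation \eqref{eq:poly}
says that $\Hm$ is the initial value of a solution of the heat equation which
is polynomial in time. From the Laplace transform of its squared norm we build
a single function that dominates $|\Hm|$ and satisfies a Keller--Osserman
inequality. For Theorem~\ref{thm:hilbert} we prescribe a rotationally symmetric
metric on the disc and solve the equations by power series. For
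Theorem~\ref{thm:closed} we use the fact that the $k$-harmonic equation is
affine in the ambient curvature tensor once the $1$-jet of the metric along $M$
is fixed. For $k\geq3$, making the curvature more negative can then cancel the
$k$-tension field.

These results do not decide the complete conjecture in $\R^N$ when no growth or
curvature condition is imposed. They show that a counterexample must violate
\eqref{eq:test}, and that a proof must use the finite dimension of the ambient
space.

Section~\ref{sec:main} contains the differential inequality and the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar}.
Theorems~\ref{thm:hilbert} and \ref{thm:closed} are proved in
Sections~\ref{sec:hilbert} and \ref{sec:closed}, respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section the target is $\R^N$ or a real Hilbert space, and
$\tau=n\Hm=-\Delta\psi$. Taking the divergence of
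$\langle\tau,\mathrm d\psi\rangle=0$ gives
$\langle\nabla\tau,\mathrm d\psi\rangle=-|\tau|^2$. Since $|\mathrm d\psi|^2=n$,
it follows that
\begin{equation}\label{eq:gradient}
|\nabla\tau|^2\geq\frac1n|\tau|^4.
\end{equation}

The following proposition is local and does not require completeness.

\begin{proposition}\label{prop:KO}
There are constants $p\geq1$ and $c,C>0$, depending only on $n$ and $k$, such
that every $k$-harmonic submanifold $M^n$ carries a $C^2$ function $\Phi\geq0$
with
\begin{equation}\label{eq:KO}
|\Hm|^2\leq C\Phi^{1/p},
\qquad
-\Delta\Phi\geq c\,\Phi^{1+1/p}.
\end{equation}
\end{proposition}

\begin{proof}
Real polynomials of degree at most $k-2$ form a finite-dimensional space. Hence
there is $D=D(k)\geq1$ such that every such polynomial $P$ satisfies
\begin{equation}\label{eq:polynomial}
\begin{gathered}
|P(0)|^2\leq D\int_0^\infty|P|^2e^{-s}\dd s,\\
\frac1D\int_0^\infty|P|^2e^{-s}\dd s
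\leq\int_0^\infty s|P|^2e^{-s}\dd s
\leq D\int_0^\infty|P|^2e^{-s}\dd s.
\end{gathered}
\end{equation}
Summing over an orthonormal basis shows that the same inequalities hold for
polynomials with coefficients in a Hilbert space.

For $x\in M$, $s\geq0$ and $t>0$, put
\[
u(x,s)=\sum_{j=0}^{k-2}\frac{(-s)^j}{j!}\Delta^j\tau(x),
\qquad
w(x,t)=\int_0^\infty|u(x,s)|^2e^{-s/t}\dd s.
\]
Since $\Delta^{k-1}\tau=0$, we have $\partial_su=-\Delta u$ and
$u(\cdot,0)=\tau$. Therefore
\[
-\Delta|u|^2=\partial_s|u|^2+2|\nabla u|^2.
\]
Integration by parts in $s$ gives
\[
-\Delta w=\frac wt-|\tau|^2+2\int_0^\infty|\nabla u|^2e^{-s/t}\dd s.
\]
Apply the first inequality of \eqref{eq:polynomial} to $s\mapsto\nabla u(x,ts)$,
and then use \eqref{eq:gradient}. With $a=nD/8$ we obtain
\begin{equation}\label{eq:w-Laplacian}
-\Delta w\geq\frac wt-|\tau|^2+\frac{2t}{nD}|\tau|^4\geq\frac{w-a}t.
\end{equation}
Applying \eqref{eq:polynomial} to $s\mapsto u(x,ts)$ gives
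\begin{equation}\label{eq:w-growth}
t|\tau|^2\leq Dw,
\qquad
\frac wD\leq t\,\partial_tw\leq Dw.
\end{equation}

Fix $p>3\max\{D,2k-3\}$, and define
\[
I_q(x)=\int_0^\infty\bigl(w(x,t)-a\bigr)_+^3\,t^{-q-1}\dd t
\quad(q=p,\ p+1),
\qquad
\Phi=I_p.
\]
The function $w$ is a polynomial in $t$ of degree at most $2k-3$, with smooth
coefficients and no constant term. Thus, locally uniformly in $x$, the integrand
of $\Phi$ vanishes for small $t$. For large $t$, the integrand and its first two
derivatives in $x$ are $O(t^{3(2k-3)-p-1})$. Hence $\Phi$ is $C^2$, and we may
differentiate under the integral sign. Since $y\mapsto(y-a)_+^3$ is convex and
nondecreasing, \eqref{eq:w-Laplacian} yields
\begin{equation}\label{eq:Phi-Laplacian}
-\Delta\Phi\geq3I_{p+1}.
\end{equation}

If $u(x,\cdot)\equiv0$, then $\Hm(x)=0$ and $\Phi(x)=0$, and \eqref{eq:KO} holds
at $x$. Otherwise, by \eqref{eq:w-growth}, there is a unique $t_*>0$ with
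$w(x,t_*)=a$. Moreover, $w<a$ for $t<t_*$, and
\[
a(t/t_*)^{1/D}\leq w(x,t)\leq a(t/t_*)^D
\qquad(t\geq t_*).
\]
As $p>3D$, it follows that $t_*^{\,q}I_q(x)$ lies between two positive
constants depending only on $n$ and $k$, for both $q=p$ and $q=p+1$. Therefore
$I_{p+1}$ is comparable to $\Phi^{1+1/p}$, and \eqref{eq:Phi-Laplacian} gives the
second inequality in \eqref{eq:KO}. The first follows from
$|\tau|^2\leq Da/t_*$.
\end{proof}

We next prove a Liouville theorem for \eqref{eq:KO}. Results of this kind under
Gaussian volume growth are due to Pigola, Rigoli and Setti \cite{PRS2005}. To
reach the integral test, we compare $\Phi$ with a solution of an ordinary
differential equation and then follow Grigor'yan's proof of uniqueness for the
heat equation \cite[Section~9]{Grigoryan1999}.

\begin{lemma}\label{lem:liouville}
Let $M$ be complete and satisfy \eqref{eq:test}. If $\Phi\geq0$ is $C^2$ and
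$-\Delta\Phi\geq c\,\Phi^{1+1/p}$, where $c>0$ and $p\geq1$, then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from the fixed point, and write $V(r)=\vol B_r$ and
$m(r)=\log(2+V(r))$. The letter $C$ denotes constants depending only on $c$
and $p$.

We first bound $\Phi$ in $L^2$. Let $0\leq\eta\leq1$ be equal to $1$ on $B_R$
and to $0$ outside $B_{R+1}$, with $|\nabla\eta|\leq1$. Put $q=4p+2$. Multiplying
the inequality by $\eta^q\Phi$ and integrating by parts, we obtain
\[
c\int\eta^q\Phi^{2+1/p}
\leq\frac{q^2}4\int\eta^{q-2}\Phi^2
\leq\frac{q^2}4\Bigl(\int\eta^q\Phi^{2+1/p}\Bigr)^{\frac{2p}{2p+1}}
V(R+1)^{\frac1{2p+1}}.
\]
Hence $\int\eta^q\Phi^{2+1/p}\leq CV(R+1)$, and so
\begin{equation}\label{eq:L2}
\int_{B_R}\Phi^2\leq CV(R+1).
\end{equation}

The function $y(t)=(p/(ct))^p$ solves $y'=-cy^{1+1/p}$. Put
\[
f(x,t)=\bigl(\Phi(x)-y(t)\bigr)_+\quad(t>0),
\qquad f(x,0)=0.
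\]
On each compact set, $f$ vanishes for small $t$. Where $f>0$, we have
\begin{equation}\label{eq:subsolution}
\partial_tf=cy^{1+1/p}\leq-\Delta\Phi.
\end{equation}

Fix $R\geq1$ and $0\leq t_1<t_2$. Now let $0\leq\eta\leq1$ be equal to $1$ on
$B_{2R}$ and to $0$ outside $B_{3R}$, with $|\nabla\eta|\leq1/R$. For
$t_1\leq t\leq t_2$, set
\[
\xi=-\frac{(d-R)_+^2}{8(2t_2-t_1-t)},
\qquad
\zeta=\eta e^\xi.
\]
Then $\partial_t\xi+2|\nabla\xi|^2\leq0$ almost everywhere. By
\eqref{eq:subsolution} and integration by parts,
\[
\int f\,\partial_tf\,\zeta^2
\leq-\int\langle\nabla f,\nabla(f\zeta^2)\rangle
\leq\int f^2|\nabla\zeta|^2.
\]
Since $|\nabla\zeta|^2\leq2e^{2\xi}|\nabla\eta|^2+2\zeta^2|\nabla\xi|^2$, it
follows that
\[
\frac{\mathrm d}{\mathrm dt}\int f^2\zeta^2
\leq4\int f^2e^{2\xi}|\nabla\eta|^2
\leq\frac C{R^2}\exp\Bigl(-\frac{R^2}{8(t_2-t_1)}\Bigr)V(4R).
\]
In the last step we used $f\leq\Phi$ and \eqref{eq:L2}. Consequently, if
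$t_2-t_1\leq R^2/(8m(4R))$, then
\begin{equation}\label{eq:step}
\int_{B_R}f(\cdot,t_2)^2
\leq\int_{B_{3R}}f(\cdot,t_1)^2+\frac{C(t_2-t_1)}{R^2}.
\end{equation}

Fix $T>0$ and $R_0\geq1$, and define
\[
R_i=3^iR_0,\qquad T_0=T,\qquad
T_{i+1}=\max\Bigl\{0,\ T_i-\frac{R_i^2}{8m(4R_i)}\Bigr\}.
\]
Since $m$ is nondecreasing, \eqref{eq:test} implies
$\sum_iR_i^2/m(4R_i)=\infty$. Thus $T_i=0$ for some $i$. Adding the
inequalities \eqref{eq:step} for the intervals $[T_{i+1},T_i]$ gives
\[
\int_{B_{R_0}}f(\cdot,T)^2\leq\frac{CT}{R_0^2}.
\]
Letting $R_0\to\infty$, we find $\Phi\leq y(T)$ on $M$. Letting $T\to\infty$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:liouville}, the function $\Phi$ of Proposition~\ref{prop:KO}
vanishes. The first inequality in \eqref{eq:KO} then gives $\Hm=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
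Put $Q=\Phi^{1/p}$. The Gauss equation gives $|\II|^2=n^2|\Hm|^2-\Scal$ and
$\Ric\geq-(1+\sqrt n)|\II|^2$. Hence $\Ric\geq-C_1(1+Q)$ for some constant $C_1$.
If $Q$ is bounded, the volume grows at most exponentially, and
Theorem~\ref{thm:main} applies.

Suppose that $Q$ is unbounded. For each $j\geq1$ there is a point $x_j$ with
$Q(x_j)\geq1$ such that $Q\leq4Q(x_j)$ on the closed ball of radius
$jQ(x_j)^{-1/2}$ about $x_j$. Indeed, otherwise we could move repeatedly to a
point at which $Q$ is at least four times larger. The lengths of the steps would
be summable, and $Q$ would be unbounded on a compact set.

Replace $g$ by $Q(x_j)g$ and $\Phi$ by $\Phi/\Phi(x_j)$. This preserves the
second inequality in \eqref{eq:KO}. On the ball of radius $j$ about $x_j$ we now
have $\Phi\leq4^p$ and $\Ric\geq-5C_1$. Let $d$ be the distance from $x_j$. The
function $\Phi-4^pd^2/j^2$ has an interior maximum in this ball, at a point
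where $\Phi\geq1$. At that point the Laplacian comparison theorem, applied in
the barrier sense, gives
\[
c\leq-\Delta\Phi\leq C_2/j,
\]
where $C_2$ does not depend on $j$. This is impossible for large $j$.
\end{proof}

\section{Complete examples in Hilbert space}\label{sec:hilbert}

Let $z=re^{\mathrm i\theta}$ be the coordinate on the unit disc $\mathbb D$, and put
$x=|z|^2$. We regard $\ell^2(\C)\oplus\ell^2(\C)$ as a real Hilbert space. The
next lemma gives biharmonic embeddings of a large class of radial metrics. Its
last step, in which a power series with positive coefficients is realized by
holomorphic coordinates, is Calabi's device \cite{Calabi1953}.

\begin{lemma}\label{lem:disc}
Let $(a_j)_{j\geq0}$ be a positive nonincreasing sequence with
\[
a_j\leq18a_{2j},\qquad\sum_{j\geq0}a_j=\frac1{216}.
\]
Put $\rho(x)=\sum_{j\geq1}j^2a_jx^{j-1}$. Then $(\mathbb D,\rho|\mathrm dz|^2)$
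has a bounded real analytic isometric embedding $\psi$ into
$\ell^2(\C)\oplus\ell^2(\C)$ such that $\Delta^2\psi=0$ and $\Hm$ is nowhere zero.
\end{lemma}

\begin{proof}
In each product $a_ia_{m-i}$ one index is at least $\lceil m/2\rceil$. Hence
\begin{equation}\label{eq:convolution}
\sum_{i=0}^ma_ia_{m-i}\leq\frac2{216}a_{\lceil m/2\rceil}\leq\frac16a_m.
\end{equation}
Define $c_0=0$ and
\begin{equation}\label{eq:cm}
c_m=-\frac1{m^2a_m}\sum_{i=1}^mi(m+i)a_ia_{m-i}\qquad(m\geq1).
\end{equation}
By \eqref{eq:convolution}, $|c_m|\leq1/3$. For $j\geq0$, put
\[
U_j(x)=c_j+\sum_{i\geq1}\frac i{i+j}a_ix^i,
\]
and define numbers $e_m$ by
\[
\sum_{j\geq1}j^2a_jx^jU_j(x)^2=\sum_{m\geq1}e_mx^m.
\]
Write $A(x)=\sum_{i\geq0}a_ix^i$. The coefficients of $U_j$ are dominated in
absolute value by those of $\frac13+A$. By \eqref{eq:convolution}, the
coefficients of $(\frac13+A)A$ are at most those of $\frac12A$. Applying this
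twice, we obtain $|e_m|\leq m^2a_m/4$. We can therefore define $b_m>0$ by
\begin{equation}\label{eq:bm}
b_m^2=a_m-\frac{e_m}{m^2}\in\Bigl[\frac34a_m,\frac54a_m\Bigr]
\qquad(m\geq1).
\end{equation}

Consider the maps
\[
\psi=\Bigl(\bigl(\sqrt{a_j}\,z^jU_j(x)\bigr)_{j\geq0},\ (b_jz^j)_{j\geq1}\Bigr),
\qquad
W=\Bigl(\bigl(\sqrt{a_j}\,z^j\bigr)_{j\geq0},\ 0\Bigr).
\]
If $\bar z$ is replaced by an independent variable in $\mathbb D$, the
components with index $j$ and their conjugates become holomorphic functions on
$\mathbb D^2$, bounded by $2\sqrt{a_j}$. Since $\sum a_j<\infty$, both maps are
bounded and real analytic, and we may differentiate term by term. The component
$b_1z$ shows that $\psi$ is an embedding.

The identity $\partial_z\partial_{\bar z}(z^jx^i)=i(i+j)z^jx^{i-1}$ gives
\begin{equation}\label{eq:psi-Laplacian}
\psi_{z\bar z}=\rho W.
\end{equation}
We next check that $W$ is normal. Since $U_j$ is real,
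$\langle W,\psi_\theta\rangle=0$ and $\langle\psi_r,\psi_\theta\rangle=0$.
Moreover, by \eqref{eq:cm},
\begin{align*}
\langle W,r\psi_r\rangle
&=\sum_{j\geq0}a_jx^j\Bigl(jc_j+\sum_{i\geq1}\frac{i(j+2i)}{i+j}a_ix^i\Bigr)\\
&=\sum_{m\geq1}\Bigl(ma_mc_m+\frac1m\sum_{i=1}^mi(m+i)a_ia_{m-i}\Bigr)x^m=0.
\end{align*}
Extend the real inner product complex bilinearly. It follows from
\eqref{eq:psi-Laplacian} that $\langle\psi_z,\psi_z\rangle$ is holomorphic. The
function
\[
4z^2\langle\psi_z,\psi_z\rangle=r^2|\psi_r|^2-|\psi_\theta|^2
\]
is then holomorphic, real, and zero at the origin. Hence it vanishes, and $\psi$
is conformal. By \eqref{eq:bm},
\[
|\psi_\theta|^2=\sum_{m\geq1}(e_m+m^2b_m^2)x^m=x\rho(x).
\]
Thus the induced metric is $\rho|\mathrm dz|^2$, and \eqref{eq:psi-Laplacian}
becomes $\Delta\psi=-4W$. The components of $W$ are holomorphic, so $\Delta W=0$.
Finally, $|W|^2\geq a_0>0$.
\end{proof}

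\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Since $\varphi$ is nondecreasing and the integral converges,
$\varphi(r)/r^2\to\infty$. For $i\geq1$, put
\[
R_i=\sup\bigl(\{1\}\cup\{r\geq1:\varphi(r)\leq i\}\bigr).
\]
This sequence is nondecreasing and tends to infinity. Writing
$R_i^2=1+2\int_1^{R_i}r\dd r$ and using $\sum_{i\geq t}i^{-2}\leq2/t$, we obtain
\[
\sum_{i\geq1}\frac{R_i^2}{i^2}
\leq2+4\int_1^\infty\frac{r\dd r}{\varphi(r)}<\infty.
\]
Define
\[
\lambda_i=\sum_{m\geq i}\frac{R_m}{m^2}\quad(i\geq1),
\qquad\lambda_0=\lambda_1.
\]
The dual form of Hardy's inequality \cite[Theorem~331]{HLP} gives
$\sum_{i\geq1}\lambda_i^2\leq4\sum_{i\geq1}R_i^2/i^2<\infty$. The sequence
$(\lambda_i)$ is nonincreasing, and for $i\geq1$ we have
\begin{equation}\label{eq:lambda}
i\lambda_i\geq R_i,
\qquad
\lambda_i=\frac{R_i}{i^2}+\lambda_{i+1}
\leq\Bigl(\frac{i+1}{i^2}+1\Bigr)\lambda_{i+1}\leq3\lambda_{i+1}.
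\end{equation}
Put $a_j=\kappa2^{-i}\lambda_i^2$ for $2^i\leq j<2^{i+1}$, $i\geq0$, and put
$a_0=a_1$. Choose $\kappa>0$ so that $\sum a_j=1/216$. By \eqref{eq:lambda},
Lemma~\ref{lem:disc} applies.

We now estimate distances and areas in the resulting disc. On the annulus
$1-2^{-i}\leq|z|\leq1-2^{-i-1}$, where $i\geq1$, the terms with
$2^i\leq j<2^{i+1}$ give
\[
\rho\geq\kappa4^i\lambda_i^2(1-2^{-i})^{2^{i+2}}
\geq4^{-4}\kappa4^i\lambda_i^2.
\]
A curve crossing this annulus therefore has length at least
$\sqrt\kappa\,\lambda_i/32$. By \eqref{eq:lambda}, the distance from the origin
to the circle $|z|=1-2^{-i-1}$ is at least $\sqrt\kappa\,R_i/32$. In particular,
the metric is complete. On the other hand, the area of $\{|z|<t\}$ is
\[
\pi\sum_{j\geq1}ja_jt^{2j}\leq\frac1{1-t}.
\]

Multiply $\psi$ by $32/\sqrt\kappa$, which preserves biharmonicity. The ball of
radius $R_i$ about the origin now has area at most $C2^i$, with $C$ independent
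of $i$. For $r\geq1$ and $i=\lceil\varphi(r)\rceil$ we have $r\leq R_i$. Hence
\[
\log\vol B_r\leq(\log2)\varphi(r)+\log(2C).
\]
For $n>2$, take the product with $\R^{n-2}$. It is complete and biharmonic, its
mean curvature is nowhere zero, and the right-hand side increases by at most
$(n-2)\log(2r)$. Since $\log2<1$ and $\varphi(r)/r^2\to\infty$, the required
bound holds for all large $r$.
\end{proof}

\begin{remark}
For $\varphi(r)=r^2(1+\log r)^{1+\delta}$ with $\delta>0$,
Theorem~\ref{thm:hilbert} gives a nonminimal example. For $\delta=0$,
Theorem~\ref{thm:main} excludes one. Since $b_j\neq0$ for all $j$, the examples
do not lie in any finite-dimensional affine subspace.
\end{remark}

\section{Closed examples in negative curvature}\label{sec:closed}

Let $\psi$ be an isometric immersion of a closed manifold $M^n$ into a
Riemannian manifold. We identify $TM$ with its image, and write
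$e_1,\ldots,e_n$ for a local orthonormal frame. Let $\nabla$ be the pulled-back
connection, and put
\[
\bar\Delta=\nabla^*\nabla,\qquad\tau=n\Hm,\qquad T_a=\bar\Delta^a\tau.
\]
The immersion is $k$-harmonic if it is a critical point of
$E_k=\frac12\int_M\langle T_{k-2},\tau\rangle$, the domain metric being held
fixed; see \cite{Maeta2012,BMOR2020}.

We use the curvature convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
Under a variation with field $v$, the tension field varies by
$-\bar\Delta v+\sum_iR(v,e_i)e_i$, and $\nabla_{e_i}$ varies by $R(v,e_i)$. This
gives the known formula $\delta E_k=-\int_M\langle\tau_k,v\rangle$, where
\cite{Maeta2012}
\begin{equation}\label{eq:tau-k}
\tau_k=T_{k-1}-\sum_iR(T_{k-2},e_i)e_i
-\sum_{a+b=k-3}\sum_iR(\nabla_{e_i}T_a,T_b)e_i.
\end{equation}
Here $a,b\geq0$. The fields $T_a$ and $\nabla T_a$ depend only on the $1$-jet of
the ambient metric along $M$.

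It is convenient to use the symmetric form on bivectors given by
\[
\Q(X\wedge Y,X'\wedge Y')=-\langle R(X,Y)Y',X'\rangle.
\]
For orthonormal $X,Y$, the sectional curvature is $-\Q(X\wedge Y,X\wedge Y)$. In
hyperbolic space, $\Q$ is the inner product.

We shall use the following case of the local flexibility theorem, which was
formulated by Gromov and proved by B\"ar and Hanke \cite[Theorem~1.2]{BH2022}.

\begin{lemma}[\cite{BH2022}]\label{lem:flex}
Let $G_0$ be a smooth metric of sectional curvature less than $K$, and let $U$
be an open neighbourhood of a closed subset $M$. Let $G_t$, $0\leq t\leq1$, be a
smooth path of smooth metrics on $U$ starting at $G_0|_U$. Suppose that every
$G_t$ has sectional curvature less than $K$ and has the same $1$-jet as $G_0$
along $M$. Then there is a smooth metric of sectional curvature less than $K$
that agrees with $G_1$ near $M$ and with $G_0$ outside $U$.
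\end{lemma}

We first fix the $1$-jet along $M$. The slowly varying warped metric in the next
proof follows an idea of Farrell and Jones \cite{FJ1989}.

\begin{lemma}\label{lem:jet}
Let $(M^n,g)$ be closed, and let $N\geq3n+1$ and $\delta>0$. There is
$0<\mu<\delta$ such that, for all large $L$, there are a metric $G_0$ on $\R^N$
and an isometric embedding of $(M,L^2g)$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The form $\Q$ differs from the inner product by less than
$\delta$, and $G_0$ agrees with the metric of hyperbolic space outside a compact
set.
\item[\textup{(ii)}] There are a unit normal field $\nu$ and an isometric bundle
map $\iota$ from $TM$ to the normal vectors orthogonal to $\nu$ such that, with
$Ee=e+\mu\,\iota e$,
\begin{equation}\label{eq:jet}
\begin{gathered}
\II(e,e')=-\langle e,e'\rangle\nu,\qquad\nabla_e\nu=Ee,\\
(\nabla_eE)e'=-(1+\mu^2)\langle e,e'\rangle\nu
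\end{gathered}
\end{equation}
for all $e,e'$ tangent to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $M$ smoothly in $\R^{N-1}$. The normal bundle has rank at least $2n$, so
the noninjective linear maps from a tangent space to a normal space have
codimension at least $n+1$. By transversality, there is an injective bundle map
$\iota$ from $TM$ to the normal bundle. Choose a fibre metric and a metric
connection on the normal bundle for which $\iota$ is isometric and parallel.

The associated connection metric on the total space has a totally geodesic zero
section, whose normal connection is the chosen one. Transfer it to a tubular
neighbourhood and patch it with the Euclidean metric. We obtain a metric
$\gamma_0$ on $\R^{N-1}$, Euclidean outside a compact set, in which $(M,g)$ is
totally geodesic and $\iota$ is a parallel isometric map into the normal bundle.

Extend $\gamma_0$ to a smooth family of metrics $\gamma_t$, $t\in\R$, which are
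Euclidean for $|t|\geq1$ and outside a fixed compact set. We can require that,
along $M$,
\[
\tfrac12\partial_t\gamma_t(X,Y)\big|_{t=0}
=\gamma_0(\iota X^\top,Y)+\gamma_0(X,\iota Y^\top),
\]
where $X^\top$ is the component tangent to $M$. On $\R\times\R^{N-1}$, define
\[
G_0=\mathrm ds^2+L^2e^{2s}\gamma_{\mu s}.
\]
Outside a compact set this is the hyperbolic metric in horospherical
coordinates. The slices $s=\mathrm{const}$ have shape operator
\[
S=\nabla\partial_s=I+\tfrac\mu2\,\gamma_t^{-1}\partial_t\gamma_t\big|_{t=\mu s}.
\]
Thus $S=I+O(\mu)$ and $\partial_sS=O(\mu^2)$. For $|s|\leq1/\mu$, the intrinsic
curvature of the slices is $O(L^{-2}e^{2/\mu})$, and the covariant derivative of
$S$ along them is $O(L^{-1}e^{1/\mu})$. The Gauss, Codazzi and Riccati equations
now give (i), if we first choose $\mu$ small and then $L$ large.

Place $M$ in the slice $s=0$, and take $\nu=\partial_s$. Then
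$\nabla_e\nu=Se=Ee$. For a field $X$ along $M$ that is tangent to the slice,
\[
\nabla_eX=\nabla^{\gamma_0}_eX-\langle Ee,X\rangle\nu.
\]
Since $M$ is totally geodesic and $\iota$ is parallel for $\gamma_0$, the choices
$X=e'$ and $X=Ee'$ give the other two identities in \eqref{eq:jet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $G_0$ from Lemma~\ref{lem:jet}, with $\delta<\varepsilon$ small in terms of
$n$ and $k$. Put $\beta=n(1+\mu^2)$. Taking the trace and the skew part in
\eqref{eq:jet}, we obtain
\begin{equation}\label{eq:nu}
\tau=-n\nu,\qquad\bar\Delta\nu=\beta\nu,\qquad
R(e,e')\nu=0\quad(e,e'\in TM).
\end{equation}
Hence $T_a=-n\beta^a\nu$ and $\nabla_eT_a=-n\beta^aEe$. Substitution in
\eqref{eq:tau-k} gives $\tau_k=-n\beta^{k-3}Z$, where
\begin{equation}\label{eq:Z}
\begin{gathered}
\langle Z,v\rangle=\beta^2\langle\nu,v\rangle
+\sum_i\Q(\nu\wedge Fe_i,\,v\wedge e_i),\\
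Fe=\beta e+(k-2)nEe.
\end{gathered}
\end{equation}
This formula remains valid, with the new form $\Q$, for any metric having the
same $1$-jet as $G_0$ along $M$.

Let $Z$ be the field \eqref{eq:Z} for $G_0$ itself. If $v$ is tangent to $M$, the
symmetries of the curvature tensor and \eqref{eq:nu} give
\[
\Q(\nu\wedge Fe_i,v\wedge e_i)=\langle R(v,e_i)\nu,Fe_i\rangle=0.
\]
Thus $Z$ is normal. Moreover, $\langle Z,\nu\rangle=kn^2+O(\delta)$, which is
positive for small $\delta$.

We now change the $2$-jet of the metric so as to cancel $Z$. Since $Z$ is
normal, there is a smooth function $f$ with $f=0$ and $\nabla f=Z$ along $M$.
For a smooth function $\sigma$ on $M$, to be chosen below, put
\[
\theta_j=\langle e_j+\sigma\,\iota e_j,\cdot\,\rangle,
\qquad
\Theta=\sum_j\theta_j\otimes\theta_j.
\]
The tensor $\Theta$ does not depend on the orthonormal frame. Extend it smoothly
to a neighbourhood of $M$, and define
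\[
h=f^2\Theta,\qquad G_t=G_0+th\qquad(0\leq t\leq1).
\]
Along $M$ the $1$-jet of $h$ vanishes, and
$\nabla^2h=2\,\mathrm df\otimes\mathrm df\otimes\Theta$. Hence, along $M$, the
forms $\Q_t$ of the metrics $G_t$ satisfy
\begin{align*}
(\Q_t-\Q_0)(X\wedge Y,X\wedge Y)
&=\frac t2\bigl(\nabla^2_{X,X}h(Y,Y)+\nabla^2_{Y,Y}h(X,X)
-2\nabla^2_{X,Y}h(X,Y)\bigr)\\
&=t\sum_j\omega_j(X\wedge Y)^2,
\end{align*}
where
\[
\omega_j(X\wedge Y)=\langle Z,X\rangle\theta_j(Y)-\langle Z,Y\rangle\theta_j(X).
\]
Each $\omega_j$ is decomposable, so $\omega_j\otimes\omega_j$ satisfies the first
Bianchi identity. An algebraic curvature tensor is determined by its sectional
values, and therefore
\begin{equation}\label{eq:Qt}
\Q_t=\Q_0+t\sum_j\omega_j\otimes\omega_j
\qquad\text{along }M.
\end{equation}
In particular, no sectional curvature along $M$ increases, whatever the choice
of $\sigma$.

We have $\langle Z,e_i\rangle=0$, $\theta_j(e_i)=\delta_{ij}$ and
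$\theta_j(\nu)=0$. It follows that
\[
\omega_j(v\wedge e_i)=\delta_{ij}\langle Z,v\rangle,
\qquad
\omega_i(\nu\wedge Fe_i)
=\langle Z,\nu\rangle\bigl(\beta+(k-2)n(1+\sigma\mu)\bigr).
\]
By \eqref{eq:Z} and \eqref{eq:Qt}, the $k$-tension field for $G_1$ is
\begin{equation}\label{eq:final}
-n\beta^{k-3}
\Bigl[1+n\langle Z,\nu\rangle\bigl(\beta+(k-2)n(1+\sigma\mu)\bigr)\Bigr]Z.
\end{equation}
Since $k\geq3$, $\mu\neq0$ and $\langle Z,\nu\rangle>0$, there is a unique smooth
function $\sigma$ for which the bracket vanishes. With this choice, $M$ is
$k$-harmonic for $G_1$. Its induced metric and its mean curvature vector
$\Hm=-\nu$ are unchanged.

By \eqref{eq:Qt} and compactness, all the $G_t$ are metrics of sectional
curvature less than $-1+\varepsilon$ on some relatively compact neighbourhood
$U$ of $M$. Lemma~\ref{lem:flex} gives a metric $G$ on $\R^N$ with the same
curvature bound, equal to $G_1$ near $M$ and to $G_0$ outside $U$. It agrees with
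the hyperbolic metric outside a compact set, and so it is complete. This proves
(i) and (ii).

Finally, the hyperbolic metric has been changed only inside some ball. Closed
hyperbolic $N$-manifolds exist \cite{Borel1963}. Their fundamental groups are
residually finite, so they have finite covers of arbitrarily large injectivity
radius. Making the same change in an embedded ball of such a cover gives a closed
ambient manifold.
\end{proof}

\begin{remark}
The coefficient of $\sigma$ in \eqref{eq:final} contains the factor $k-2$. This
is where the construction fails for $k=2$, as it must by Jiang's theorem. For
$k=3$, the ambient curvature cannot be made constant, by Maeta's result quoted in
the introduction. We do not know whether, for some $k\geq4$, a hyperbolic
manifold can contain a closed nonminimal $k$-harmonic submanifold.
\end{remark}

\end{document}
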